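\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbf P}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\es}{\operatorname{es}}
\numberwithin{equation}{section}

\title[Solitary points of one sign]
{Chebyshev degenerations and solitary points of one sign on real plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A real polynomial of large degree \(d\) in two variables has at most
\(\frac7{16}d^2\) nondegenerate local minima with a common value, whereas
rational Harnack curves provide about \(\frac38d^2\).  We prove that the upper
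bound is attained up to a term linear in \(d\).  To the same accuracy, we
determine how many solitary points of each sign a real plane curve can have:
the possible pairs fill an explicit pentagon.  As an application, we improve
the lower bound of Brugall\'e and Labs for the number of solitary
\(A_{2k-1}\)-points on real surfaces in \(\PP^3\), for every \(k\geq2\).
The construction uses only Chebyshev polynomials and the implicit-function
theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Brugall\'e and Labs, in their study of real surfaces with many isolated real
points, separate the solitary points of a plane curve \(P(x,y)=0\) into local
minima and local maxima of \(P\) \cite{BrugalleLabs}.  Here a \emph{solitary
point} is a real zero of \(P\) at which the gradient vanishes and the Hessian
is definite.  We call it a \emph{solitary minimum} or a \emph{solitary maximum}
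according to the sign of the Hessian.  The distinction matters because only
the minima give isolated real points of a surface such as \(P(x,y)+z^2=0\).

The largest total number of solitary points is known.  It is
\((d-1)(d-2)/2\) in every degree \(d\ne2,4\), by a theorem of Viro, and it is
reached by rational Harnack curves; see \cite{KenyonOkounkov} and
\cite[Section~1.2]{BrugalleLabs}.  For points of one sign the leading term was
not known.  Write \(\es(d)\) for the largest number of solitary minima of a
real polynomial of degree at most \(d\).  For even \(d\), rational Harnack
curves and the Harnack and Petrovsky inequalities give
\begin{equation}\label{eq:known}
        \frac38\,d(d-2)\leq\es(d)\leq\frac7{16}d^2+o(d^2);
\end{equation}
see \cite[Sections~1.2 and~3.1]{BrugalleLabs}.  We are not aware of an earlier
lower bound with a larger leading coefficient.  Nonnegative polynomials with
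finitely many zeros cannot provide one, since Petrovsky's inequality limits
them to \(\frac38d(d-2)+1\) zeros \cite{BDIM}.  Our first theorem closes the
gap between the two coefficients in \eqref{eq:known}.

The closest earlier work is Brugall\'e's construction of nonsingular curves
with \(\frac7{16}d^2-O(d^{3/2})\) even ovals \cite{Brugalle}.  It does not by
itself give a bound for \(\es(d)\).  A solitary point can always be opened into
an oval, but the converse requires all the corresponding critical values to
vanish at once.  We take three ingredients from that construction: the Newton
polygon of a trigonal curve, its doubling across a horizontal edge, and a
change of sign between two ranges of \(x\).  The trigonal curve of
\cite{Brugalle} is obtained by smoothing a reducible curve built from dessins
d'enfants.  We use instead a family with three explicit scaling limits, in
which all the required solitary points are already present.

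\subsection{Main results}

\begin{theorem}\label{thm:one-sign}
For every \(m\geq1\), some real polynomial of degree at most \(4m+14\) has at
least \(7m^2+2m\) solitary minima.  For every \(d\geq17\),
\[
        \frac7{16}(d-17)^2\leq\es(d)\leq\frac7{16}d^2.
\]
\end{theorem}

The proof rests on a Laurent polynomial with \(7n-5\) solitary minima whose
Newton polygon has area \(8n+O(1)\).  Its three scaling limits contribute
\[
        2(n-1),\qquad 2(2n-1),\qquad n-1
\]
of these points.  The points impose independent conditions on the
coefficients, and this allows many such polynomials to be glued without
changing any critical value.

The same method treats the two signs together.

\begin{theorem}\label{thm:two-signs}
If a real polynomial of degree at most \(d\), where \(d\geq5\), has \(p\)
solitary minima and \(q\) solitary maxima, then
\begin{equation}\label{eq:pentagon}
        p+q\leq\frac12d^2,\qquad
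        2p+q\leq\frac78d^2,\qquad
        p+2q\leq\frac78d^2.
\end{equation}
Conversely, there is an absolute constant \(C\) with the following property.
Suppose that integers \(p,q\geq0\) satisfy \eqref{eq:pentagon} with \(Cd\)
subtracted from each right-hand side.  Then there is a real polynomial of
degree \(d\) whose complex projective curve has \(p\) solitary minima, \(q\)
solitary maxima, and no other singular point.
\end{theorem}

Thus the limits of \((p,q)/d^2\) form the pentagon \(\Omega\) with vertices
\[
 (0,0),\qquad\Bigl(\frac7{16},0\Bigr),\qquad
 \Bigl(\frac38,\frac18\Bigr),\qquad\Bigl(\frac18,\frac38\Bigr),\qquad
 \Bigl(0,\frac7{16}\Bigr).
\]
For even \(d\), the two kinds of points give the solitary and the conical
double points of the double plane \(w^2+P=0\).  In particular, the largest
number of solitary points on a real double plane with branch curve of degree
\(d\) is \(\frac7{16}d^2+O(d)\).

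There is also a consequence for surfaces in \(\PP^3\).  An
\(A_{2k-1}^\bullet\)-point is a real singular point with local equation
\(x^2+y^2+z^{2k}=0\).  Let \(\mu^3(A_{2k-1}^\bullet,d)\) be the largest number
of such points on a real surface of degree \(d\).  Brugall\'e and Labs proved
the lower bound \(d^3/(8k-4)+o(d^3)\) \cite[Section~4]{BrugalleLabs}.

\begin{corollary}\label{cor:surfaces}
For every \(k\geq1\) and \(d\geq17\),
\[
 \mu^3(A_{2k-1}^\bullet,d)\geq
 \frac7{16}(d-17)^2\Bigl\lfloor\frac d{2k}\Bigr\rfloor
 =\frac7{32k}d^3-O(d^2).
\]
\end{corollary}

The coefficient \(7/(32k)\) exceeds \(1/(8k-4)\) for every \(k\geq2\).  For
\(k=1\) it does not.

\subsection{Outline of the paper}

Section \ref{sec:upper} derives the upper bounds from classical restrictions
on ovals.  Section \ref{sec:degeneration} contains the deformation and gluing
lemmas.  The basic block is constructed in Section \ref{sec:block}.  In
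Section \ref{sec:stacks} we assemble the blocks and prove the results stated
above.  We determine neither the linear term of \(\es(d)\) nor the asymptotics
of \(\mu^3(A_{2k-1}^\bullet,d)\).

\section{Ovals and the upper bounds}\label{sec:upper}

Consider a nonsingular real plane projective curve of degree \(2k\).  An oval
is even or odd according to the parity of the number of ovals surrounding it.
Let \(N_0\) and \(N_1\) be the numbers of even and odd ovals.  Let \(N_0^-\)
and \(N_1^-\) count those among them which are the outer boundary of a
complementary region of negative Euler characteristic.  An empty oval is never
of this kind.  Harnack's inequality is
\begin{equation}\label{eq:harnack}
        N_0+N_1\leq2k^2-3k+2.
\end{equation}
Arnold's strengthening of the Petrovsky inequalities states that
\begin{equation}\label{eq:petrovsky}
        N_0-N_1^-\leq\frac32k(k-1)+1,\qquad
        N_1-N_0^-\leq\frac32k(k-1);
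\end{equation}
see \cite{Arnold} and \cite[Section~3]{ViroProgress}.

\begin{proposition}\label{prop:upper}
If a real polynomial \(P\) of degree at most \(2k\) has \(p\) solitary minima
and \(q\) solitary maxima, then
\[
 p+q\leq2k^2-3k+2,\qquad
 \max(2p+q,\,p+2q)\leq\frac72k^2-\frac92k+3.
\]
\end{proposition}

\begin{proof}
We open the solitary points by a form of the Coste--Hironaka perturbation
recalled in \cite[Section~2]{BrugalleLabs}.  Put
\(P_\varepsilon=P+\varepsilon\,\partial_xP\), and let \(z\) be a solitary
minimum.  Fix a small disk about \(z\).  For small \(\varepsilon\ne0\), the
function \(P_\varepsilon\) is strictly convex on this disk and positive on its
boundary.  It vanishes at \(z\) with nonzero gradient, so it takes negative
values.  Hence its zero set in the disk is one smooth oval, inside which it is
negative.  A solitary maximum gives in the same way an oval inside which
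\(P_\varepsilon\) is positive.

Homogenize in degree \(2k\) and perturb once more, so that the curve becomes
nonsingular and keeps these \(p+q\) empty ovals.  The parity of an empty oval
is determined by the sign of the form inside it.  So, for some
\(i\in\{0,1\}\), the \(p\) ovals coming from minima are counted by \(N_i\) and
the other \(q\) by \(N_{1-i}\).  Then \(N_i\geq p\) and
\(N_{1-i}^-\leq N_{1-i}-q\), and therefore
\[
        2p+q\leq(N_0+N_1)+(N_i-N_{1-i}^-).
\]
Now \eqref{eq:harnack} and \eqref{eq:petrovsky} bound \(p+q\) and \(2p+q\) as
stated.  Replacing \(P\) by \(-P\) bounds \(p+2q\).
\end{proof}

Taking \(k=\lceil d/2\rceil\) gives \eqref{eq:pentagon} for every \(d\geq5\).
In particular, \(\es(d)\leq\frac7{16}d^2\) for these degrees.

\section{Degenerations with marked solitary points}\label{sec:degeneration}

We extend the term solitary point to any real analytic function of two
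variables.  The notion is invariant under local diffeomorphisms.
Multiplication by a positive function preserves the sign of a solitary point,
and multiplication by a negative function reverses it.

\begin{lemma}\label{lem:persistence}
Let \(\Lambda\) be a finite-dimensional real affine space.  For
\(1\leq\nu\leq r\), let \(\Phi_\nu(\tau,\lambda,z)\) be real analytic near
\((0,\lambda_0,z_\nu)\in\RR\times\Lambda\times\RR^2\).  Assume that \(z_\nu\)
is a solitary point of \(\Phi_\nu(0,\lambda_0,\cdot)\), and that the linear map
\begin{equation}\label{eq:evaluation}
 \dot\lambda\longmapsto
 \bigl(\partial_\lambda\Phi_\nu(0,\lambda_0,z_\nu)\,\dot\lambda\bigr)_{\nu}
 \in\RR^r
\end{equation}
is surjective.  Then, for small \(\tau\), there are
\(\lambda(\tau)\to\lambda_0\) and \(z_\nu(\tau)\to z_\nu\) such that
\(z_\nu(\tau)\) is a solitary point of \(\Phi_\nu(\tau,\lambda(\tau),\cdot)\)
of the same sign as \(z_\nu\).  It is the only critical point of this function
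in a fixed neighborhood of \(z_\nu\).  The map \eqref{eq:evaluation}, formed at
the points \((\tau,\lambda(\tau),z_\nu(\tau))\), is still surjective.
\end{lemma}

\begin{proof}
Since the Hessians are invertible, \(\Phi_\nu(\tau,\lambda,\cdot)\) has a
unique critical point \(z_\nu(\tau,\lambda)\) near \(z_\nu\).  It depends
analytically on the parameters, and its Hessian keeps its sign.  Let
\(v_\nu(\tau,\lambda)\) be the critical value.  The \(z\)-gradient vanishes at
a critical point, so
\[
 \partial_\lambda v_\nu(\tau,\lambda)
 =\partial_\lambda\Phi_\nu\bigl(\tau,\lambda,z_\nu(\tau,\lambda)\bigr).
\]
Thus \(v=(v_1,\ldots,v_r)\) vanishes at \((0,\lambda_0)\) and is a submersion
in \(\lambda\) near that point.  The implicit-function theorem solves
\(v(\tau,\lambda(\tau))=0\).
\end{proof}

For a finite set \(A\subset\ZZ^2\), let \(L(A)\) be the space of real Laurent
polynomials in \(x,y\) with exponents in \(A\).

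\begin{definition}\label{def:block}
A \emph{block} supported in \(A\) is a polynomial \(P\in L(A)\), together with
a finite set \(S\subset\RR_{>0}\times\RR^\times\) of solitary points of \(P\),
such that evaluation \(L(A)\to\RR^S\) is surjective.  The points of \(S\) are
called \emph{marked}.
\end{definition}

A block remains a block when some marks are forgotten.  Multiplying \(P\) by a
power of \(x\), or substituting \(1/x\) for \(x\), gives a block with the same
numbers of marked minima and maxima.  Replacing \(P\) by \(-P\) exchanges the
two numbers.

The next statement is an elementary case of Viro's patchworking
\cite{ViroGluing}, in the singular form developed by Shustin \cite{Shustin}.
The supports are disjoint, so no compatibility along edges is needed.

\begin{lemma}\label{lem:gluing}
Consider blocks supported in nonempty sets \(A_1\) and \(A_2\).  Suppose that
an affine function \(\ell\) with integer coefficients is negative on \(A_1\)
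and positive on \(A_2\).  Then there is a block supported in \(A_1\cup A_2\)
whose numbers of marked minima and maxima are the sums of those of the two
blocks.
\end{lemma}

\begin{proof}
Let \(\lambda=(\lambda_u)_{u\in A_1\cup A_2}\) be variable coefficients, and
let \(\lambda_0\) consist of the coefficients of the two given polynomials.
With \(z=(x,y)\), set
\begin{align*}
 \Phi(\tau,\lambda,z)&=\sum_{u\in A_1}\lambda_uz^u
       +\sum_{u\in A_2}\lambda_u\tau^{\ell(u)}z^u,\\
 \Psi(\tau,\lambda,z)&=\sum_{u\in A_1}\lambda_u\tau^{-\ell(u)}z^u
       +\sum_{u\in A_2}\lambda_uz^u.
\end{align*}
Both are polynomial in \(\tau\).  Apply Lemma \ref{lem:persistence} to \(\Phi\)
at the marked points of the first block and to \(\Psi\) at those of the second.
The map \eqref{eq:evaluation} is the direct sum of the two evaluation maps, and
is therefore surjective.

Write \(\ell(i,j)=c_1i+c_2j-c_0\).  For \(\tau>0\),
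\[
 \Psi(\tau,\lambda,x,y)
 =\tau^{c_0}\,\Phi(\tau,\lambda,\tau^{-c_1}x,\tau^{-c_2}y).
\]
So both groups of points give solitary points, of unchanged sign, of the single
polynomial \(\Phi(\tau,\lambda(\tau),\cdot)\).  The groups are disjoint for
small \(\tau\), because \((c_1,c_2)\ne(0,0)\).  The last assertion of Lemma
\ref{lem:persistence} says that \(L(A_1\cup A_2)\) takes arbitrary values at
these points.
\end{proof}

Unmarked singularities can be removed at the cost of one degree, by the
argument behind Brusotti's theorem.

\begin{lemma}\label{lem:nodal}
Let \((P,S)\) be a block supported in
\(\{(i,j):i,j\geq0,\ i+j\leq d-1\}\).  There is a real polynomial of degree
\(d\), arbitrarily close to \(P\), whose complex projective curve has one
solitary point of the same sign near each point of \(S\), and no other
singularity.
\end{lemma}

\begin{proof}
Among complex forms of degree \(d\) near the homogenization of \(P\), let
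\(\Sigma\) be the set of those having a singular point near each point of
\(S\).  The calculation in Lemma \ref{lem:persistence} shows that, after
shrinking, \(\Sigma\) is a connected complex manifold defined over \(\RR\).
Its tangent space at \(P'\) consists of the forms vanishing on the
corresponding set \(S'\) of nodes.  Forms of degree \(d-1\) still take
arbitrary values on \(S'\).

The tangent forms have no common zero \(z\notin S'\).  To see this, choose a
linear form \(l\) which vanishes at \(z\) and nowhere on \(S'\), and a form
\(R\) of degree \(d\) with \(R(z)\ne0\).  For a suitable form \(R_1\) of degree
\(d-1\), the difference \(R-lR_1\) vanishes on \(S'\) but not at \(z\).

The pairs \((P',z)\), with \(z\) a singular point of \(P'\) outside \(S'\),
form a closed analytic subset of \(\Sigma\times\PP^2\), since the critical
points near \(S\) are unique.  Its image in \(\Sigma\) is analytic.  If the
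image were all of \(\Sigma\), there would be a holomorphic section \(z(P')\)
over some open set.  Differentiating \(P'(z(P'))=0\) would make \(z(P')\) a
common zero of the tangent forms, which is impossible.  The image is thus a
proper analytic subset, and it contains no open part of the real locus of
\(\Sigma\).  The same holds for the forms vanishing on the line at infinity,
again because the tangent forms have no common zero there.  Any nearby real
member outside these two subsets has the required properties.
\end{proof}

\section{A block with \texorpdfstring{\(7n-5\)}{7n-5} solitary minima}
\label{sec:block}

Fix \(n\geq2\), and put
\begin{equation}\label{eq:theta}
 \Theta_n=\bigl\{(i,j)\in\ZZ^2:\
 0\leq i\leq2n+1,\ \ |j|\leq3,\ \ i+n|j|\leq3n+1\bigr\}.
\end{equation}
These sets increase with \(n\).  Apart from one additional unit of width,
\(\Theta_n\) is the double of the quadrangle used in
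\cite[Section~3]{Brugalle}.

\begin{theorem}\label{thm:block}
There is a block \((F_n,S_n)\) supported in \(\Theta_n\), with
\(|S_n|=7n-5\), such that every point of \(S_n\) is a solitary minimum of
\(y^cF_n\) for every odd integer \(c\).
\end{theorem}

As in Chmutov's construction of nodal surfaces \cite{Chmutov}, equal critical
values come from Chebyshev polynomials.  Let \(C_n\) be the monic polynomial
with \(C_n(2\cos\theta)=2\cos n\theta\).  Its critical points are
\[
        w_j=2\cos\frac{j\pi}n\in(-2,2),\qquad1\leq j\leq n-1.
\]
They are nondegenerate.  For even \(j\) they are maxima with value \(2\), and
for odd \(j\) they are minima with value \(-2\).  We have
\begin{equation}\label{eq:chebyshev}
        C_n(w)^2-4=(w^2-4)\prod_{j=1}^{n-1}(w-w_j)^2.
\end{equation}
Define
\begin{equation}\label{eq:initial-data}
        b_*(x)=C_n(x-3),\qquad a_*(\xi)=\xi^nC_n(\xi^{-1}-2).
\end{equation}
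Then \(b_*\) is monic of degree \(n\), and \(a_*\) is a polynomial of degree
\(n\) with \(a_*(0)=1\).

\begin{lemma}\label{lem:discriminant}
There are real polynomials \(U\) and \(e_*\), with \(\deg U=2n-1\) and
\(\deg e_*\leq3n\), such that all roots of \(U\) are real, simple, and greater
than \(1/4\), and
\begin{equation}\label{eq:discriminant}
        a_*^2-4\xi^ne_*=(1-4\xi)\,U^2.
\end{equation}
\end{lemma}

\begin{proof}
Substitute \(w=\xi^{-1}-2\) in \eqref{eq:chebyshev} and multiply by
\(\xi^{2n}\).  The result is
\[
 a_*^2-4\xi^{2n}=(1-4\xi)\,Q^2,\qquad
 Q=\prod_{j=1}^{n-1}\bigl(1-(2+w_j)\xi\bigr).
\]
The \(n-1\) roots of \(Q\) are simple and greater than \(1/4\).

Suppose that a real polynomial of degree \(r\) has \(r\) simple roots greater
than \(1/4\).  Add \(\varepsilon\xi^{r+1}\), where \(\varepsilon\) is small and
opposite in sign to the leading coefficient.  The old roots move slightly, and
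one large positive root appears.  Performing this step \(n\) times, starting
from \(Q\), gives a polynomial \(U\) of degree \(2n-1\) with the required roots
and with \(U\equiv Q\pmod{\xi^n}\).  Hence \(a_*^2-(1-4\xi)U^2\) is divisible
by \(\xi^n\).  It has degree \(4n-1\), and we take \(e_*\) to be its quotient
by \(4\xi^n\).
\end{proof}

Let \(\Lambda\) be the affine space of triples \(\lambda=(b,a,e)\) of real
polynomials such that \(b\) is monic of degree \(n\), \(\deg a\leq n\),
\(a(0)=1\), and \(\deg e\leq3n\).  Put \(\lambda_0=(b_*,a_*,e_*)\).  Write
\(e=e_0+\xi^ne_1\), with \(\deg e_0<n\) and \(\deg e_1\leq2n\), and define
\begin{equation}\label{eq:family}
 G(x,s)=\bigl(s-b(x)\bigr)\bigl(s^2-b(x)s+a(\tau x)\bigr)
        +\tau^ne_0(\tau x)+\tau^{2n}s\,e_1(\tau x).
\end{equation}
This polynomial and its derivatives with respect to \(\lambda\) belong to the
space \(\mathcal G\) of polynomials \(g_3s^3+g_2s^2+g_1s+g_0\) with
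\[
 g_3\in\RR,\qquad\deg g_2\leq n,\qquad\deg g_1\leq2n,\qquad\deg g_0\leq2n.
\]
For \(g\in\mathcal G\), comparison with \eqref{eq:theta} shows that
\begin{equation}\label{eq:pullback}
 \widehat g(x,y):=(x-6)\,g\bigl(x,\tau^n(y+y^{-1})\bigr)\in L(\Theta_n).
\end{equation}
The polynomial of Theorem \ref{thm:block} will be \(\widehat G\), for small
\(\tau>0\) and a suitable \(\lambda\).

We examine \(G\) at three scales.  Put
\begin{align*}
 \Phi_{\mathrm I}(x,s)&=G(x,s),\\
 \Phi_{\mathrm{II}}(\xi,\eta)&=
     \tau^{-n}G\bigl(\xi/\tau,\ b(\xi/\tau)+\tau^n\eta\bigr),\\
 \Phi_{\mathrm{III}}(\xi,y)&=
     \tau^{n}G\bigl(\xi/\tau,\ \tau^n(y+y^{-1})\bigr).
\end{align*}

\begin{proposition}\label{prop:limits}
These functions extend analytically to \(\tau=0\).  At
\((\tau,\lambda)=(0,\lambda_0)\) they have the following solitary points:
\[
\begin{array}{c|c|c|c}
 &\text{points}&\text{number}&\text{sign of the Hessian}\\ \hline
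 \Phi_{\mathrm I}&(x,s)=\bigl(3+w_j,\ (-1)^j\bigr)&n-1&-s\\[2pt]
 \Phi_{\mathrm{II}}&U(\xi)=0,\quad\eta=-a_*(\xi)/(2\xi^n)&2n-1&+1\\[2pt]
 \Phi_{\mathrm{III}}&(\xi,y)=\bigl(1/(2+w_j),\ (-1)^j\bigr)&n-1&y
\end{array}
\]
For these \(4n-3\) points together, the map \eqref{eq:evaluation} is
surjective.
\end{proposition}

\begin{proof}
Set \(\widetilde b=\tau^nb(\xi/\tau)\).  It is polynomial in \(\tau\) and
\(\xi\), and equals \(\xi^n\) at \(\tau=0\).  With \(\sigma=y+y^{-1}\), formula
\eqref{eq:family} gives
\begin{align*}
 \Phi_{\mathrm{II}}&=(\widetilde b+\tau^{2n}\eta)(\eta^2+e_1)+a\eta+e_0,\\
 \Phi_{\mathrm{III}}&=(\tau^{2n}\sigma-\widetilde b)
     (\tau^{2n}\sigma^2-\widetilde b\sigma+a)
     +\tau^{2n}e_0+\tau^{4n}\sigma e_1,
\end{align*}
where \(a,e_0,e_1\) are evaluated at \(\xi\).  So all three functions are
polynomial in \(\tau\) and \(\lambda\).  At \(\tau=0\), for arbitrary
\(\lambda\), they are
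\begin{equation}\label{eq:limits}
 \Phi_{\mathrm I}=(s-b)(s^2-bs+1),\qquad
 \Phi_{\mathrm{II}}=\xi^n\eta^2+a\eta+e,\qquad
 \Phi_{\mathrm{III}}=\xi^n(\xi^n\sigma-a).
\end{equation}

Now take \(\lambda=\lambda_0\).  By \eqref{eq:initial-data} and
\eqref{eq:discriminant}, these expressions become
\begin{align*}
 \Phi_{\mathrm I}&=(s-b_*)\Bigl(\bigl(s-\tfrac12b_*\bigr)^2
        +\tfrac14(4-b_*^2)\Bigr),\\
 \Phi_{\mathrm{II}}&=\xi^n\Bigl(\eta+\frac{a_*}{2\xi^n}\Bigr)^2
        +\frac{4\xi-1}{4\xi^n}\,U^2,\\
 \Phi_{\mathrm{III}}&=\xi^{2n}\bigl(y+y^{-1}-C_n(\xi^{-1}-2)\bigr).
\end{align*}
In the first line, \(4-b_*^2\) has a nondegenerate minimum with value zero at
\(3+w_j\).  The second factor therefore has a solitary minimum at the listed
point, where the first factor equals \(-s\).  In the second line, both
coefficients are positive for \(\xi>1/4\), and the roots of \(U\) are simple.
In the third line, the minimum \(2\) of \(y+y^{-1}\) at \(y=1\) is paired with
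a maximum of \(C_n\).  Its maximum \(-2\) at \(y=-1\) is paired with a minimum
of \(C_n\).  This proves the table.

Finally, differentiate \eqref{eq:limits} in a direction
\((\dot b,\dot a,\dot e)\).  At the points of the three rows, the derivatives
are respectively
\[
        \dot b(x),\qquad \eta\,\dot a(\xi)+\dot e(\xi),\qquad
        -\xi^n\dot a(\xi).
\]
Here \(\dot b\) is any polynomial of degree less than \(n\), so it takes
arbitrary values in the first row.  The polynomial \(\dot a/\xi\) is also
arbitrary of degree less than \(n\), which takes care of the third row.  Once
\(\dot a\) is chosen, \(\dot e\) gives arbitrary values in the second row.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:block}]
Apply Lemma \ref{lem:persistence} to the points of Proposition
\ref{prop:limits}.  Take \(\tau>0\) small and \(\lambda=\lambda(\tau)\), and
let \(F_n=\widehat G\).

The first two rows give \(3n-2\) solitary points of \(G(x,s)\).  At those of
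the first row, \(x\) tends to a point of \((1,5)\) and \(s\) tends to
\(\pm1\).  At those of the second row, both \(x\) and \(s\) tend to
\(+\infty\).  In either case \(|s|>2\tau^n\).  Hence the equation
\(s=\tau^n(y+y^{-1})\) has two simple real roots \(y\) and \(y^{-1}\), both of
the sign of \(s\).  Each point thus gives two solitary points of \(F_n\).

The third row gives \(n-1\) further solitary points of \(F_n\), at which \(x\)
tends to \(+\infty\).  They satisfy \(y=\pm1\) exactly, because
\(\Phi_{\mathrm{III}}\) is invariant under \(y\mapsto y^{-1}\) and the nearby
critical point is unique.  Let \(S_n\) consist of all these points.  They are
distinct, and
\[
        |S_n|=2(n-1)+2(2n-1)+(n-1)=7n-5.
\]

Let \(c\) be odd.  On the three rows, the factor \((x-6)y^c\) has the signs of
\(-s\), \(+1\), and \(y\).  These are the signs in the last column of the
table.  Every point of \(S_n\) is therefore a solitary minimum of \(y^cF_n\).

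We must still show that \(L(\Theta_n)\to\RR^{S_n}\) is surjective.  Decompose
\(\RR^{S_n}\) into functions which are even and odd under
\(y\mapsto y^{-1}\).  The derivatives of \(G\) with respect to \(\lambda\) lie
in \(\mathcal G\).  By the last assertion of Lemma \ref{lem:persistence}, their
images under \eqref{eq:pullback} give all even functions.

For the odd functions, consider
\[
 H(x,s)=h_0(x)\bigl(s-b(x)\bigr)+h_1(\tau x),\qquad
 \deg h_0\leq n-2,\quad\deg h_1\leq2n-2.
\]
Evaluation at the \(3n-2\) points of the first two rows is a square linear
system in the coefficients of \(h_0\) and \(h_1\).  On the second row,
\(h_0(\xi/\tau)\tau^n\eta=O(\tau^2)\).  As \(\tau\to0\), the values of \(H\)
therefore tend to \(h_1(\xi)\) at the roots \(\xi\) of \(U\), and to
\[
        (-1)^{j+1}h_0(3+w_j)+h_1(0)
\]
on the first row.  This limiting system is block triangular and invertible.
Hence \(H\) takes arbitrary values at these points for small \(\tau\).  The
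Laurent polynomials \((y-y^{-1})\widehat H\) lie in \(L(\Theta_n)\): their
terms with \(|j|=2\) have \(x\)-degree at most \(n-1\), and their other terms
have \(|j|\leq1\) and \(x\)-degree at most \(2n-1\).  They give all odd
functions on \(S_n\).
\end{proof}

\section{Stacks of blocks}\label{sec:stacks}

By a \emph{stack} we mean a finite sequence of blocks in which the support of
each member is separated from the supports of all later members by an affine
function as in Lemma \ref{lem:gluing}.  Every subsequence of a stack is a
stack.  Applying that lemma repeatedly, starting with the last two members,
turns a stack into one block with the same total numbers of marked minima and
maxima.

\begin{proposition}\label{prop:main-stack}
Let \(m\geq1\), and put \(n_k=2(m-k)\) for \(0\leq k\leq m-1\).  The blocks
\[
 P_k=
 \begin{cases}
  y^{4k+3}F_{n_k}(x,y),&k\text{ even},\\
  x^{2n_k+8}y^{4k+3}F_{n_k}(x^{-1},y),&k\text{ odd},
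 \end{cases}
\]
form a stack of polynomials of degree at most \(4m+14\).  The block \(P_k\)
lies in the rows \(4k\leq j\leq4k+6\) and has \(7n_k-5\) marked minima.
\end{proposition}

\begin{proof}
The exponents of \(P_k\) satisfy \(0\leq i\leq2n_k+8\) and
\(4k\leq j\leq4k+6\), so \(i+j\leq4m+14\).  The number of minima is given by
Theorem \ref{thm:block}.

Fix \(k\leq m-2\), and write \(N=n_k\geq4\) and \(J=j-4k-3\).  We use the last
inequality in \eqref{eq:theta} and the inclusion
\(\Theta_{N-2}\subset\Theta_N\).  On the blocks after \(P_{k+1}\), we have
\(J\geq5\) and \(0\leq i\leq2N\).  The resulting bounds are
\[
\begin{array}{c|c|ccc}
 &\text{function}&\text{on }P_k&\text{on }P_{k+1}&\text{on later blocks}\\
 \hline
 k\text{ even}&NJ+i&\leq3N+1&\geq3N+3&\geq5N\\
 k\text{ odd}&NJ-i&\leq N-7&\geq N-1&\geq3N
\end{array}
\]
Subtracting \(3N+2\) in the first case and \(N-2\) in the second gives the
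separating function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one-sign}]
Gluing this stack gives a polynomial of degree at most \(4m+14\) with
\[
        \sum_{r=1}^m(14r-5)=7m^2+2m
\]
marked minima.  For \(d\geq18\), take \(m=\lfloor(d-14)/4\rfloor\), which is at
least \((d-17)/4\).  For \(d=17\) the lower bound is zero.  The upper bound was
proved in Section \ref{sec:upper}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:surfaces}]
Let \(P\) have degree at most \(d\) and have \(\es(d)\) solitary minima.  Write
\(d=2kM+r\), with \(0\leq r<2k\), and consider the surface of degree \(d\)
\[
 P(x,y)+\prod_{l=1}^{r}(z+l)\prod_{l=1}^{M}(z-l)^{2k}=0.
\]
Near \(z=l\), where \(1\leq l\leq M\), the second term is \((z-l)^{2k}\) times
a positive function.  By the Morse lemma, every solitary minimum of \(P\) gives
an \(A_{2k-1}^\bullet\)-point at each of these \(M\) heights.  Theorem
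\ref{thm:one-sign} now gives the stated bound.
\end{proof}

For two signs we need a second stack, with the densities of a rational Harnack
curve.  For \(n\geq2\), put
\[
 K_n(x,y)=y+x^2y^{-1}-x\,C_n(x-3)
         =x\Bigl(\frac yx+\frac xy-C_n(x-3)\Bigr).
\]
We take its support to consist of \((0,1)\), \((2,-1)\), and the points
\((i,0)\) with \(1\leq i\leq n+1\).  As for \(\Phi_{\mathrm{III}}\), the points
\[
        x=3+w_j,\qquad y=(-1)^jx,\qquad1\leq j\leq n-1,
\]
are solitary minima when \(y>0\) and solitary maxima when \(y<0\).  Their
\(x\)-coordinates are distinct and positive, so the monomials
\(x,\ldots,x^{n+1}\) take arbitrary values on them.  Thus they are the marked
points of a block.

\begin{proposition}\label{prop:harnack-stack}
Let \(D\geq9\), and put \(n_k=D-6-k\) for \(1\leq k\leq D-8\).  The blocks
\[
 R_k=
 \begin{cases}
  y^kK_{n_k}(x,y),&k\text{ odd},\\
  x^{n_k+5}y^kK_{n_k}(x^{-1},y),&k\text{ even},
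 \end{cases}
\]
form a stack of polynomials of degree at most \(D\), with \(R_k\) in the rows
\(k-1\leq j\leq k+1\).  For odd \(k\), the block \(R_k\) has \(n_k-1\) marked
minima.  For even \(k\), it has at least \(n_k/2-1\) marked points of each
sign.
\end{proposition}

\begin{proof}
The degrees and the counts follow from the description of \(K_n\).  For the
separation, write \(N=n_k\) and \(J=j-k\).

If \(k\) is odd, then \(i+(N+1)J\leq N+1\) on \(R_k\).  The later blocks have
\(J\geq0\).  Their only exponent with \(J=0\) has \(i=N+2\), and those with
\(J=1\) have \(i\geq2\).  So \(i+(N+1)J\geq N+2\) on all of them, and
\(2i+2(N+1)J-2N-3\) is a separating function.

If \(k\) is even, then \((N+1)J-i\leq-4\) on \(R_k\).  On the later blocks,
either \(J=0\) and \(i=2\), or \(J\geq1\) and \(i\leq N+3\).  So
\((N+1)J-i\geq-2\) there, and \((N+1)J-i+3\) is a separating function.
\end{proof}

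\begin{proof}[Proof of Theorem \ref{thm:two-signs}]
The inequalities \eqref{eq:pentagon} were proved in Section \ref{sec:upper}.
For the converse, put \(D=d-1\).  By taking \(C\) large, we may assume that
\(D\geq18\).  All implied constants below are absolute.

For integers \(0\leq h\leq h'\leq D\), consider the band
\[
        \{(i,j)\in\RR^2:\ i\geq0,\ \ i+j\leq D,\ \ h\leq j<h'\},
\]
and let \(\alpha\) be its area.  Take the stack of Proposition
\ref{prop:main-stack} with \(m=\lfloor(D-14)/4\rfloor\), and keep the members
contained in the band.  The member \(P_k\) has \(\frac78\cdot4(D-4k)+O(1)\)
marked minima, while the part of the triangle with \(4k\leq j<4k+4\) has area
\(4(D-4k)+O(1)\).  Only a bounded number of members meet the two horizontal
sides of the band.  Gluing therefore gives a block supported in the band with
at least \(\frac78\alpha-O(D)\) marked minima.  In the same way, Proposition
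\ref{prop:harnack-stack} gives a block in the band with at least
\(\frac34\alpha-O(D)\) marked minima and \(\frac14\alpha-O(D)\) marked maxima.
Changing the sign of the polynomial, we obtain each of the four densities
\[
 v_1=\Bigl(\frac78,0\Bigr),\qquad v_2=\Bigl(\frac34,\frac14\Bigr),\qquad
 v_3=\Bigl(\frac14,\frac34\Bigr),\qquad v_4=\Bigl(0,\frac78\Bigr).
\]

The pentagon \(\Omega\) is the convex hull of the origin and the points
\(v_l/2\).  Given a constant \(C_1\), we can choose \(C\) so that the
hypothesis on \((p,q)\) places \((p+C_1D,\,q+C_1D)\) in \(D^2\Omega\).  Then
\[
 (p+C_1D,\ q+C_1D)=\sum_{l=1}^4\alpha_lv_l,\qquad
 \alpha_l\geq0,\qquad\sum_{l=1}^4\alpha_l\leq\frac{D^2}2.
\]
Choose four consecutive bands with areas \(\alpha_l+O(D)\), and fill the
\(l\)-th one with density \(v_l\).  A band containing no member of its stack is
left empty.  The supports are separated by horizontal lines, so Lemma
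\ref{lem:gluing} combines them into one block of degree at most \(D\).  If
\(C_1\) is large enough, this block has at least \(p\) marked minima and at
least \(q\) marked maxima.  Forget the surplus marks and apply Lemma
\ref{lem:nodal}.
\end{proof}

\end{document}
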